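\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\tv}{\tilde v}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\underline p}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\CE}{CE}

\title{Kyle-Back models with identically informed traders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyle's continuous time model has no linear equilibrium when $N\ge2$ traders all know the value of the asset. We show that Nash equilibria nevertheless exist, and we determine how much they can pay. For risk neutral traders and any atomless prior with finite variance, the Gaussian included, every total profit strictly between zero and the monopoly profit is attained by a symmetric equilibrium in pure, absolutely continuous strategies. For exponential utility with small risk aversion $\gamma$ and a class of compactly supported priors, the same holds with the monopoly value computed at risk aversion $N\gamma$. No equilibrium pays more. The prices are obtained from a forward-backward system closed by an optimal transport constraint at maturity.
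\end{abstract}

\section{Introduction}

This paper studies the model of Kyle \cite{kyle} and Back \cite{back} when the private information is shared. An asset pays $\tv$ at time $T$. There are $N\ge2$ informed traders. All of them know $\tv$ from the start, and each trades on her own account. Their orders are pooled with the Brownian orders of noise traders. A competitive market maker sees only the pooled order flow $Y$ and quotes the conditional expectation of $\tv$.

Holden and Subrahmanyam \cite{hs92} introduced this model in discrete time with Gaussian $\tv$, and added risk aversion in \cite{hs94}. In their linear equilibrium, as trading becomes frequent, competition reveals the information at once and profits vanish. Back, Cao and Willard \cite{bcw} proved their conjecture that the continuous time model has no linear equilibrium. With imperfectly correlated Gaussian signals \cite{fv}, a linear equilibrium does exist in continuous time \cite{bcw}, and Choi and Larsen \cite{cl} recently proved that it is the limit of discrete time equilibria. These works leave open whether the Gaussian model with identical information has any equilibrium in continuous time. We have found no answer in the later literature.

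We answer this question for the Gaussian prior and for general atomless priors. Equilibria exist, and competition need not dissipate the informational rent. Their total values fill the interval $(0,\cV(N\gamma))$ and never exceed its right endpoint. Here $\gamma$ is the risk aversion of each trader, and $\cV(a)$ is the value of a single informed trader with risk aversion $a$.

The difficulty is the following. A trader must be indifferent to moving the order flow, so her continuation value must have volatility $\tv-P_t$, as that of a monopolist does. But she receives only one $N$th of the rent. Her continuation value must still stay nonnegative and end at zero. To reconcile these requirements we use trades that do not depend on $\tv$. The market maker anticipates them, so they move no price and earn nothing on average, but they shift value between types. When the order flow is answering a single yes-or-no question, they control the difference between the values of the two answers. We therefore reveal $\tv$ through a sequence of such questions.

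To choose the questions we use the idea of Bose and Ekren \cite{be}, who constructed the equilibrium of one risk averse trader with non-Gaussian beliefs. They treat the terminal condition of the backward pricing equation as an unknown. They determine it, by Schauder's theorem, from the requirement that it be the monotone transport from the terminal law of the forward state to the prior. We solve a binomial version of this system at risk aversion $N\gamma$. The signs of the forward walk are our questions, and the backward component gives the prices. A curvature bound like theirs keeps the continuation values nonnegative, and convex duality shows that the resulting value is asymptotically the largest possible.

Other ideas also have earlier sources. The pathwise decomposition of gains goes back to \cite{back}, and the link between informed profits and optimal transport appears in \cite{dm,bcel}. Using continuation values as state variables comes from repeated games \cite{aps,san}, and Harrington and Skrzypacz \cite{hsk} sustain cartels by transfers made through trade. Dou, Goldstein and Ji \cite{dgj} study collusion among informed traders in a repeated market. Sannikov and Skrzypacz \cite{ss} show that Brownian monitoring prevents collusion in a Cournot duopoly. As in \cite{kyle,bcw,qz}, our solution concept is Nash equilibrium. Our construction uses punishments after events of probability zero, and we do not claim that these punishments are sequentially rational.

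Section \ref{s.model} states the model and Section \ref{s.fp} the fixed point problem. The main theorem is in Section \ref{s.main} and is proved in Section \ref{s.proof}. The fixed point is constructed in Section \ref{s.construct}.

\subsection{Notations}
We write $\nu$ for the law of $\tv$, $F_\nu$ for its distribution function, and $\cF^Y$ for the filtration of $Y$. A possible value $v$ of $\tv$ is called a type. Relative entropy is denoted by $\Ent(\cdot|\cdot)$ and the convex conjugate of $\phi$ by $\phi^c$. Throughout, $a=N\gamma$. For $a=0$, the expression $a^{-1}\log\E e^{aX}$ means $\E X$.

\section{Problem Formulation}\label{s.model}

The cumulative order of the noise traders is a standard Brownian motion $Z$, independent of $\tv$. A general volatility reduces to this case by a change of units. As in \cite{qz}, the informed traders observe $\tv$ and $Y$. They do not observe each other's orders.

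\begin{defn}
A strategy is a Borel function $\theta(t,v,y)$ of $t\in[0,T)$, $v\in\R$ and a continuous path $y$, which depends on $y$ only through $y|_{[0,t]}$. A pricing rule is a function $H(t,y)$ of the same kind.
\end{defn}

Given strategies $\theta^1,\dots,\theta^N$ and a pricing rule $H$, the order flow, the price and the gains are
\begin{equation}\label{eq:Y}
Y_t=Z_t+\sum_{i=1}^N\int_0^t\theta^i(s,\tv,Y)\,ds,\qquad P_t=H(t,Y),\qquad W^i_t=\int_0^t(\tv-P_s)\theta^i_s\,ds .
\end{equation}
These integrals must converge absolutely for $t<T$. We put $W^i=\limsup_{t\uparrow T}W^i_t$. Each trader has risk aversion $\gamma\ge0$ and maximizes
\[
\CE(W^i)=-\gamma^{-1}\log\E[e^{-\gamma W^i}|\tv],
\]
which means $\E[W^i|\tv]$ when $\gamma=0$.

\begin{defn}
A deviation of trader $i$ is a solution of \eqref{eq:Y} in which $\theta^i$ is replaced by a progressively measurable process, and for which $\E[\int_0^TP_t^2dt\,|\,\tv]<\infty$. It may be defined on any filtered probability space on which $\tv$ is known at time $0$ and $Z$ is a Brownian motion.
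\end{defn}

The condition on $P$ is the one used in \cite{back} to rule out doubling.

\begin{defn}\label{def:eq}
An equilibrium consists of $(H,\theta^1,\dots,\theta^N)$ and a solution $Y$ of \eqref{eq:Y}, adapted to $(\tv,Z)$, with the following properties.
\begin{enumerate}
\item[(E1)] $P_t=\E[\tv|\cF^Y_t]$ a.s. for every $t<T$.
\item[(E2)] For every $i$, every deviation of trader $i$ gives her at most $\CE(W^i)$, for $\nu$-a.e. type.
\item[(E3)] For every $i$, $W^i_t$ converges as $t\uparrow T$, $\E\sup_t|W^i_t|<\infty$ and $\CE(W^i)>-\infty$ a.s. Moreover $\int_0^t\E[(1+|\tv|)|\theta^i_s|\,|\,\cF^Y_s]\,ds<\infty$ a.s. for $t<T$.
\end{enumerate}
The value of the equilibrium is $\sum_i\E[\CE(W^i)]$.
\end{defn}

For $\gamma=0$ the value is the total expected profit. Condition (E3) is used only for the upper bound on values.

\section{A fixed point problem}\label{s.fp}

\begin{assumption}\label{ass}
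One of the following holds.
\begin{enumerate}
\item[(i)] $\gamma=0$, and $\nu$ has finite variance and no atoms.
\item[(ii)] $\gamma>0$, and $\nu$ is supported on a compact interval, on which it has a density that is bounded above and bounded away from zero.
\end{enumerate}
\end{assumption}

The benchmark is
\begin{equation}\label{eq:V}
\cV(a)=\sup_{\chi}\Big\{\E[\tv\chi]-\frac1a\Ent\big(\mathrm{law}(\chi)\,|\,\mathcal N(0,T)\big)\Big\}-\frac{aT}2\E[\tv^2].
\end{equation}
The supremum runs over all random variables $\chi$ of finite relative entropy, coupled with $\tv$ in any way. For $a=0$ it runs over $\chi\sim\mathcal N(0,T)$ and the entropy term is dropped. We have $\cV(0)>0$ and $\cV(a)\ge\cV(0)-aT\E[\tv^2]/2$, so $\cV(a)>0$ for small $a$.

We first set aside one bit of information, to be used at the end of trading. Fix an integer $M\ge2$. Since $F_\nu(\tv)$ is uniform, we can write
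\[
2MF_\nu(\tv)=2K+\tilde b+\omega',\qquad K\in\{0,\dots,M-1\},\quad\tilde b\in\{0,1\},\quad\omega'\in[0,1).
\]
We call $\omega=(K+\omega')/M$ the \emph{label}. It is uniform on $[0,1)$, and $\tilde b$ is a fair coin independent of it. Given $\omega$, the value $\tv=v_{\tilde b}(\omega)$ is one of two points $v_0(\omega)<v_1(\omega)$. Put $d=v_1(\omega)-v_0(\omega)$ and $V=\E[\tv|K]$.

The quantiles of the two points differ by $1/(2M)$, and one of them lies in $[\frac1{2M},1-\frac1{2M}]$. As $F_\nu$ is uniformly continuous, there is a constant $C_M$ such that
\begin{equation}\label{eq:gap}
1+|\tv|\le C_M\,d .
\end{equation}
Also $\E d\le2\E|\tv|$. In case (ii), $Md$ is bounded below by a positive constant independent of $M$.

Next fix $\delta\in(0,T/2)$ and an integer $n$ so large that $h=\sqrt{(T-\delta)/n}\le1/M$. Put $t_j=jh^2$. Let $\chi_0=0,\chi_1,\dots,\chi_n$ be a simple random walk with steps $\pm h$. Let $\chi=\chi_n+U/M$, where $U$ is independent and uniform on $[-1,1]$. A convex Lipschitz function $\phi$ determines a backward and a forward component,
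\begin{equation}\label{eq:fb}
\Gamma_j(x)=\frac1a\log\E\,e^{a\phi(x+\chi-\chi_j)},\qquad\frac{d\Q^\phi}{d\P}=e^{a\phi(\chi)-a\Gamma_0(0)} .
\end{equation}
The system is closed by a transport constraint.

\begin{lemma}\label{lem:fp}
There is a convex function $\phi$ on $\R$, with $\phi(0)=0$ and $|\phi'|\le\max|V|$, such that the law of $\phi'(\chi)$ under $\Q^\phi$ is the law of $V$.
\end{lemma}

The fixed point yields the following tree of questions.

\begin{prop}\label{prop:tree}
Let Assumption \ref{ass} hold. In case (ii) suppose that $a\le a_0$, where $a_0>0$ depends only on $(\nu,T)$. For all $\delta,M,n$ as above there are Borel functions $\sigma_1,\dots,\sigma_n$ of the label, with values $\pm1$, that have the following properties. Put
\[
m_j=\E[\tv|\sigma_1,\dots,\sigma_j],\qquad q_j=\P(\sigma_{j+1}=1|\sigma_1,\dots,\sigma_j).
\]
Given $\sigma_1,\dots,\sigma_j$, let $2\lambda_jh$ be the value of $m_{j+1}$ on $\{\sigma_{j+1}=1\}$ minus its value on $\{\sigma_{j+1}=-1\}$.
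\begin{enumerate}
\item[(a)] There are constants $C$ and $\ell$, independent of $n$, such that $|m_j|\le C$, $0<q_j<1$, $|q_j-\frac12|\le Ch$, $0\le\lambda_j\le\ell$ and $aT\ell\le1$.
\item[(b)] In case (ii), $|\tv-m_n|\le C_0/M$, where $C_0$ depends only on $(\nu,T)$.
\item[(c)] The number $\cS=\E\sum_{j<n}h^2\big(\lambda_j-\frac a2t_{j+1}\lambda_j^2\big)$ satisfies
\[
\liminf_{\delta\to0}\ \liminf_{M\to\infty}\ \liminf_{n\to\infty}\ \cS\ge\cV(a).
\]
\end{enumerate}
\end{prop}

Both statements are proved in Section \ref{s.construct}. We take $a_0$ small enough that $\cV(a)>0$ for $a\le a_0$.

\section{Main Results}\label{s.main}

\begin{thm}\label{thm:main}
Let $N\ge2$ and let Assumption \ref{ass} hold.
\begin{enumerate}
\item Every equilibrium has value at most $\cV(N\gamma)$.
\item In case (ii) suppose that $N\gamma\le a_0$. Then for every $\Pi\in(0,\cV(N\gamma))$ there is an equilibrium with value $\Pi$ in which all traders use the same strategy $\theta^*$.
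\end{enumerate}
In the equilibria of part 2, if $N-1$ traders use $\theta^*$ and the last one uses any progressively measurable rate that is locally integrable on $[0,T)$, then the equation for $Y$ has a unique solution on $[0,T)$.
\end{thm}

The proof is given in Section \ref{s.proof}.

\subsection{Properties of the equilibrium}
The strategies are pure and need no correlating device. By the last sentence of the theorem, no deviation is excluded by making the order flow explode. The pricing rule is path dependent, and the price is constant on some time intervals, so it matters that the traders observe $Y$ and not only $P$. The last bit $\tilde b$ need not be revealed before $T$. We make no claim about the values $0$ and $\cV(N\gamma)$ themselves.

\subsection{Comparison with \cite{be}}
Suppose that $\phi$ is convex and that $\phi'$ maps the probability measure proportional to $e^{a\phi}\mathcal N(0,T)$ to $\nu$. The inequalities of Young and Gibbs are equalities for this coupling, and they give
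\[
\cV(a)=\E\phi^c(\tv)+\frac1a\log\E e^{a\phi(Z_T)}-\frac{aT}2\E[\tv^2].
\]
The fixed point of \cite[Theorem 3.1]{be} at risk aversion $a$ is such a function, after a translation of its argument. The right side is then the mean certainty equivalent of the informed trader in \cite[Theorem 4.1]{be}.

Traders who could contract to share their gains would act as a monopolist with risk aversion $\gamma/N$. Without contracts the relevant parameter is $N\gamma$, because incentives force each trader to bear the whole risk $\int(\tv-P)\,dZ$.

\subsection{Risk neutral case}
With $\Phi$ the standard normal distribution function,
\[
\cV(0)=\sqrt T\int_0^1F_\nu^{-1}(u)\Phi^{-1}(u)\,du .
\]
This is the monopoly profit in \cite{back}. In the setting of \cite{hs92,bcw}, $\tv$ is Gaussian with variance $\Sigma^2$. There, for every $N\ge2$, each number in $(0,\Sigma\sqrt T)$ is the total profit of an equilibrium.

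\section{Proof of Theorem \ref{thm:main}}\label{s.proof}

\subsection{The upper bound}
Take any equilibrium. Put $\theta=\sum_i\theta^i$ and $\hat\theta_t=\E[\theta_t|\cF^Y_t]$. The innovation $\hat Z=Y-\int\hat\theta\,ds$ is an $\cF^Y$-Brownian motion. By (E3) there are $\cF^Y$-stopping times $\tau\uparrow T$ that make the terms below integrable. Since $\E[\tv Z_\tau]=0$,
\[
\E[\tv\hat Z_\tau]=\E\int_0^\tau\tv(\theta_s-\hat\theta_s)\,ds=\E\int_0^\tau(\tv-P_s)\theta_s\,ds .
\]
Dominated convergence gives $\sum_i\E W^i=\E[\tv\hat Z_T]$. This proves part 1 when $\gamma=0$.

Now let $\gamma>0$, so that $\tv$ and $P$ are bounded. Let $u$ be a bounded progressive process with $\int u\,dZ$ bounded. After the Girsanov change of measure that gives $Z$ the drift $\eps u$, the process $Y$ is a deviation in which trader $i$ uses the rate $\theta^i+\eps u$. By (E2), the derivative of her expected utility at $\eps=0$ vanishes:
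\[
\E\Big[e^{-\gamma W^i}\int_0^Tu_s\big(dZ_s-\gamma(\tv-P_s)ds\big)\,\Big|\,\tv\Big]=0 .
\]
Hence $Z-\gamma\int(\tv-P)ds$ is a local martingale, and so a Brownian motion, under the measure with density $\mathcal D=e^{-\gamma(W^i-\CE(W^i))}$. Let $\mathcal E$ be the stochastic exponential of $\gamma\int(\tv-P)dZ$ at time $T$. Then $\E[\mathcal D/\mathcal E]=1$, and Jensen's inequality gives
\[
\E[\CE(W^i)]\le\E W^i-\frac\gamma2\E\int_0^T(\tv-P_s)^2ds .
\]
Summing over $i$, the value is at most
\[
\E[\tv\hat Z_T]+\frac a2\E\int_0^TP_s^2ds-\frac{aT}2\E[\tv^2].
\]
Take $\chi=\hat Z_T+a\int_0^TP_sds$ in \eqref{eq:V}. Then $\E[\tv\chi]=\E[\tv\hat Z_T]+a\E\int_0^TP_s^2ds$. By Girsanov's theorem, the relative entropy of $\chi$ is at most $\frac{a^2}2\E\int_0^TP_s^2ds$. So the last display is at most $\cV(a)$.

\subsection{Trading routines}\label{ss.routines}
The equilibria of part 2 are described by a \emph{protocol}. It reads the path of $Y$, divides time into stages, and fixes the price and the rate $\theta^*$ in each stage. For a type $v$, and a function $c$ to be chosen, define
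\begin{gather*}
e_t=Y_t-(N-1)\int_0^t\theta^*(s,v,Y)\,ds,\qquad G_t=\int_0^t(v-P_s)\,de_s,\\
R_t=\frac\gamma2\int_0^t(v-P_s)^2ds,\qquad J_t=c(v)-G_t+R_t .
\end{gather*}
If $N-1$ traders use $\theta^*$ and the last one holds the position $X$, then $e=Z+X$. Her gain is therefore
\begin{equation}\label{eq:W}
W_t=c(v)-J_t+R_t-\int_0^t(v-P_s)\,dZ_s .
\end{equation}
We will arrange that $J_{T-}=0$ if she follows $\theta^*$. Whatever she does, $J$ will stay positive until a public event, the \emph{trigger}, starts a punishment.

In this subsection and the next, $Y$ is any continuous semimartingale with $\langle Y\rangle_t=t$, so the estimates also cover deviations. In each stage, the stochastic integrals that we use have integrands that are sums of smooth functions of $(t,Y_t)$ and absolutely continuous processes. It\^o's formula turns them into explicit functionals of the path, and the protocol uses these versions.

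A \emph{question} splits the types compatible with the earlier answers into two classes $b=0,1$ of positive conditional probability, with means $\mu_0,\mu_1$. The protocol keeps a number $p$, which starts at the conditional probability of class $1$. It quotes
\[
P=\mu_0+p(\mu_1-\mu_0).
\]
We write $e^b$ for the process $e$ of the types in class $b$.

\medskip\noindent\textbf{Trade stage} with intensity $\beta\ge0$. Here
\[
dp=\beta\,dY,\qquad\theta^*=\frac{\alpha^b}N,\qquad\alpha^1=\frac\beta p,\quad\alpha^0=-\frac\beta{1-p}.
\]
A trade stage is always stopped before $p$ leaves a compact subinterval of $(0,1)$.

\medskip\noindent\textbf{Push} by $x$ with tolerance $\eps\le1$. The number $p$ is frozen, and all types trade at a common rate $\rho$. Let $\hat e$ be the increment of $Y-(N-1)\int\rho\,ds$ since the push began. This is also the increment of $e$.

The push consists of attempts $i=1,2,\dots$. Put $w_i=\eps2^{-i}$. Attempt $i$ is scheduled to last $w_i^4$. It uses the constant rate $\rho=(x-\hat e)/w_i^4$, with $\hat e$ evaluated at its start. It \emph{fails}, and stops, as soon as the increment of $\hat e-\int\rho\,ds$ over the attempt reaches $w_i$ in absolute value. The push ends with the first attempt that does not fail. If all attempts fail, the trigger occurs at their accumulation time.

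In each attempt $\hat e$ follows a straight line towards $x$ with error at most $w_i$. So a push lasts at most $\eps$, keeps $\hat e$ within $\eps$ of the segment from $0$ to $x$, and satisfies $\int|\rho|\,ds\le|x|+\eps$. If it ends, then $|\hat e-x|\le\eps$.

\medskip\noindent\textbf{Talk} with tolerance $\eps\le1$. Put $\eps'=\eps/(4+4|\mu_0|+4|\mu_1|)$. For $l=1,2,\dots$, run a trade stage with intensity $\beta_l=8^l/\eps'$ until $p\notin(2^{-l},1-2^{-l})$ or until the stage has lasted $2^l/\beta_l^2$. At the accumulation time of these stages, the \emph{announced answer} is $1$ if $\liminf p>\frac12$, and $0$ otherwise. The price becomes the mean of the announced class.

\begin{lemma}\label{lem:talk}
A talk lasts at most $\eps$. During it, for types in either class, $\int|\alpha^b|ds\le\eps$, $e$ changes by at most $\eps$, and $G$ changes by at most $\eps(1+|v|)$.
\end{lemma}

\begin{proof}
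In stage $l$ we have $|\Delta Y|\le1/\beta_l$ and $\int|\alpha^b|ds\le4^l/\beta_l=\eps'2^{-l}$. Also $\int p\,dY=\Delta(p^2)/(2\beta_l)-\beta_l\Delta t/2$ is at most $\eps'2^{-l}$ in absolute value. Summing over $l$ bounds $|\Delta e|$ and $|\int p\,de|$ by $2\eps'$. Finally $\Delta G=(v-\mu_0)\Delta e-(\mu_1-\mu_0)\int p\,de$.
\end{proof}

Every talk is followed by a push, called its \emph{check}. In the check, a type who is not in the announced class raises the \emph{alarm}. During each attempt, with scheduled end $\bar t$, she adds $\operatorname{sgn}(v-P)/(\bar t-t)$ to her rate, where $\operatorname{sgn}0=1$. The definition of $\hat e$ ignores this term. For such a type the increment of $G$ in the check is at most $(v-P)\hat e$.

\medskip\noindent\textbf{Tracking.} The data are an intensity $\beta$, a tolerance $\eps\le1$, a smooth function $f(r,\xi)$ with $f(0,0)=0$, and bounds $\bar r,\bar\xi$ such that $p\pm\beta\bar\xi\in(0,1)$. The routine alternates pushes and trade stages of intensity $\beta$. Let $r$ be the total duration of its trade stages so far, and $\xi$ the total increment of $Y$ in them. It ends when $r=\bar r$ or $|\xi|=\bar\xi$. The case $\beta=0$, $f=0$, $\bar\xi=\infty$ is called \emph{waiting}.

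With all integrals taken from the start of the routine, put $\lambda=\beta(\mu_1-\mu_0)$ and
\begin{gather*}
S=\int(1-p)\,de^1+\int p\,de^0,\qquad y=S-f(r,\xi),\\
I=\lambda\int f\,d\xi+\frac{\lambda r}N,\qquad E=\int y\,dP .
\end{gather*}
The routine passes through levels $l=1,2,\dots$. At level $l$ it repeats the following cycle: push by $-y$ with tolerance at most $\eps4^{-l}$, then trade until $|y|=2\eps4^{-l}$. The level ends as soon as $E$ has moved by $\eps2^{-l}$ since the level began. The $i$th push of the routine also has tolerance at most $\eps2^{-i}$. If there are infinitely many pushes, the trigger occurs at their accumulation time.

\begin{lemma}\label{lem:track}
Until the end of the tracking or the trigger, $|y|\le\eps$, $|E|\le\eps$, and the elapsed time is at most $r+\eps$. For $v$ in class $b$,
\begin{equation}\label{eq:track}
\Delta G=I+E+(v-P)S+(v-\mu_b)(\Delta e^b-S),
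\end{equation}
and $|\Delta e^b-S|\le\beta r/\min(p\wedge(1-p))$, the minimum being taken over the routine. The identity \eqref{eq:track} remains true during a push that follows the routine.
\end{lemma}

\begin{proof}
The first three bounds follow from the construction. In a push $dS=de^0=de^1$ and $P$ is constant, so both sides of \eqref{eq:track} change by $(v-P)dS$.

In a trade stage, $de^1-de^0=-\frac{N-1}N\frac{\beta}{p(1-p)}dt$. Hence
\[
d(e^1-S)=-\frac{N-1}N\frac{\beta}{1-p}\,dt,\qquad d(e^0-S)=\frac{N-1}N\frac\beta p\,dt .
\]
This gives the last bound. It also gives $(\mu_b-P)\,d(e^b-S)=-\frac{N-1}N\lambda\,dt$ for both $b$. Since $d(I+E)=S\,dP+\frac\lambda Ndt$ and $d\langle P,S\rangle=\lambda\,dt$, the differential of the right side of \eqref{eq:track} is
\[
\Big(\frac\lambda N-\lambda\Big)dt+(v-P)\,de^b-(\mu_b-P)\,d(e^b-S)=(v-P)\,de^b .\qedhere
\]
\end{proof}

Thus, up to small errors, a trader earns what a price taker would earn from the position $f$, plus the rent $\lambda/N$ per unit of trading time.

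\subsection{The protocol}\label{ss.protocol}
Fix $\Pi\in(0,\cV(a))$. Put $\kappa=1$ in case (i), and $\kappa=1+3\gamma\operatorname{diam}(\operatorname{supp}\nu)$ in case (ii). We choose the parameters in the following order.
\begin{itemize}
\item Choose $\delta$ so small that $16\kappa^2N^2\delta\le1$, that $\varrho=\delta/16$ satisfies $2N\varrho\E|\tv|<\Pi$, and that $\liminf_M\liminf_n\cS>\Pi$.
\item Choose $M$ so large that $\liminf_n\cS>\Pi$ and, in case (ii), $\gamma T(C_0/M)^2\le\varrho d$.
\item Choose $\eta\in(0,\frac12)$ with $(2\ell+2)\eta T\le\varrho/(8C_M)$.
\item Choose $k\in(0,1)$ so small that $A=e^{k^2(1-\eta)/2}\cos(k(1-\eta))>1$. This is possible because $\log\cos x=-x^2/2+O(x^4)$. Then choose an integer $L$ with $\eta(A^L-1)\ge\ell$.
\item Let $n$ be a large multiple of $L$.
\end{itemize}
Constants in $O(\cdot)$ may depend on everything except $n$, the type and the path. Put
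\[
z_j=\frac\gamma2t_{j+1}\lambda_j^2h^2,\qquad g_j=\frac{\lambda_jh^2}N-z_j,\qquad c(\tv)=\vartheta\sum_{j<n}g_j+\varrho d .
\]
Proposition \ref{prop:tree}(a) gives $g_j\ge0$. We have $N\E c=\vartheta\cS+N\varrho\E d$, so we can fix $\vartheta\in[0,1]$ with
\begin{equation}\label{eq:value}
N\E[c(\tv)]=\Pi .
\end{equation}

\medskip\noindent\textbf{Part 1: the tree.} Step $j$, for $0\le j<n$, asks for $\sigma_{j+1}$. So $p$ starts at $q_j$, and $\mu_1-\mu_0=2\lambda_jh$. The steps are grouped into consecutive blocks of $L$. All tolerances are $h^3$. Put $\pi_0=0$ and $\pi_{j+1}=\pi_j+\gamma t_{j+1}(m_{j+1}-m_j)$. A step consists of
\begin{enumerate}
\item if the step is \emph{active}, a tracking followed by a push by $-S$;
\item a talk;
\item its check, which is a push that brings $e$ to $\pi_{j+1}$, both computed for the announced answer.
\end{enumerate}
After the last step $j$ of a block, the protocol waits, with $\bar r$ equal to the time left until $t_{j+1}$.

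Let $I_j$ be the final value of $I$ in the tracking of step $j$, and $I_j=0$ if the step is not active. Define the deficit
\[
D_j=\sum_{i<j}(z_i+\vartheta g_i-I_i).
\]
Each block has a budget $(1-\eta)Lh^2$ for the total of the times $r$ in its active steps. A step is active if the deficit at the start of its block is positive, $\lambda_j\ge\eta$, and the budget is not exhausted. Its tracking has $\bar r$ equal to the remaining budget, and
\begin{gather*}
\beta=\frac1{2h},\qquad\bar\xi=(1-\eta)h,\qquad f=\frac1N\Big(2\xi+\frac{\eta Lh^2}{\lambda_j}\partial_\xi\cM\Big),\\
\cM(r,\xi)=\cM^-e^{k^2r/(2h^2)}\cos(k\xi/h).
\end{gather*}
Here $\cM^-$ is the final value of $\cM$ in the previous active step of the block, or $1$ if there is none. The term involving $\cM$ insures against running out of budget.

For large $n$, $p$ stays in $[\eta/4,1-\eta/4]$ during the tracking. Each block completes its steps before its nominal end $t_{j+1}$, and its waiting ends within $h^3$ after that time. We have $\lambda=\lambda_j$, $0<\cM\le e^{L/2}$ and $f=O(h)$. Since $\partial_r\cM+\frac12\partial_{\xi\xi}\cM=0$, It\^o's formula gives
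\begin{equation}\label{eq:I}
I=\frac1N\big(\lambda_j\xi^2+\eta Lh^2(\cM-\cM^-)\big)=O(h^2).
\end{equation}

\medskip\noindent\textbf{Part 2: the label.} The protocol asks for the binary digits of $\omega$ in order. It skips those that are a.s. determined by the earlier answers. Digit $i$ is handled by a talk and a check by $0$, both with tolerance $h2^{-i}/(1+|\mu_0|+|\mu_1|)$. We ignore the null set of types that contradict a skipped digit. Part 2 lasts at most $2h$ and ends with an announced label.

\begin{lemma}\label{lem:J}
Let $n$ be large. Let $v$ be a type for which all announcements so far are correct, except perhaps one whose check is in progress. Until the end of Part 2 or the trigger, $J\ge\varrho d/2$. While all announcements are correct, $J=O(d)$. If Part 2 ends with all announcements correct, then $J\le2\varrho d$ at that time.
\end{lemma}

\begin{proof}
\emph{Step 1: the deficit.} Consider a block that starts with a positive deficit. If its budget is not exhausted, every step with $\lambda_j\ge\eta$ ends with $|\xi|=(1-\eta)h$. Summing \eqref{eq:I} over the block and using $\cM>0$,
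\[
N\sum I_j\ge\sum\lambda_jh^2-(2\ell+2)\eta Lh^2 .
\]
If the budget is exhausted, the final value of $\cM$ is at least $A^L$. Then $N\sum I_j\ge\ell Lh^2$, and the same inequality holds.

Since $0\le z_j+\vartheta g_j\le\lambda_jh^2/N$, such a block raises the deficit by at most $(2\ell+2)\eta Lh^2$. It lowers it by at most $O(h^2)$. Any other block raises the deficit by an amount in $[0,\ell Lh^2]$. By induction and \eqref{eq:gap},
\begin{equation}\label{eq:D}
|D_j|\le(2\ell+2)\eta T+O(h^2)\le\varrho d/8+O(h^2).
\end{equation}

\emph{Step 2: the gains.} Suppose that the announcements in steps $0,\dots,j$ are correct. Step $j$ starts with $e=\pi_j+O(h^3)$, and the mean of the class of $v$ is $m_{j+1}$. By Lemma \ref{lem:track}, item 1 changes $G$ by $I_j+(v-m_{j+1})\Delta e+O(h^3)$. By Lemma \ref{lem:talk}, the talk changes $e$ by $O(h^3)$ and $G$ by $O(h^3)(1+|v|)$, and so does a waiting. The check takes place at the price $m_{j+1}$. There are $O(h^{-2})$ steps, so at the start of step $j$,
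\[
G=\sum_{i<j}\big[I_i+(v-m_{i+1})(\pi_{i+1}-\pi_i)\big]+O(h)(1+|v|).
\]
Within a step, $S$, $\Delta e^b-S$ and the size of the check are $O(h)$. So $G$ moves by $O(h)(1+|v|)$. If the announcement is false, this remains an upper bound for the increment of $G$.

\emph{Step 3: the risk term.} Let $\gamma>0$, so that $v$ is bounded. In each block the price is within $O(h)$ of every $m_i$ of that block. Hence at the start of step $j$,
\[
R=\frac\gamma2\sum_{i<j}h^2(v-m_i)^2+O(h).
\]
Write $\Delta m_i=m_{i+1}-m_i$. Expanding $(v-m_i)^2=(v-m_{i+1}+\Delta m_i)^2$ gives
\[
\frac\gamma2\sum_{i<j}h^2(v-m_i)^2=\frac{\gamma t_j}2(v-m_j)^2+\sum_{i<j}\Big[(v-m_{i+1})(\pi_{i+1}-\pi_i)+\frac{\gamma t_{i+1}}2(\Delta m_i)^2\Big].
\]
Moreover $(\Delta m_i)^2=\lambda_i^2h^2+O(h^3)$, because $q_i=\frac12+O(h)$.

\emph{Step 4: conclusion.} At the start of step $j$, and for $j=n$ at the end of Part 1, we obtain
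\[
J=\varrho d+\vartheta\sum_{i\ge j}g_i+\frac{\gamma t_j}2(v-m_j)^2+D_j+O(h)(1+|v|).
\]
In Part 2, $G$ and $R$ move by $O(h)(1+|v|)$. Under an alarm, the upper bound on $G$ persists and $R$ only increases. The claims follow from $g_i\ge0$, \eqref{eq:gap}, \eqref{eq:D}, Proposition \ref{prop:tree}(b) and the choice of $M$.
\end{proof}

\noindent\textbf{Part 3: the last bit.} This part pays out what remains of $J$ exactly. The question is $\tilde b$, with $\mu_b=v_b(\omega)$, and $p$ starts at $\frac12$. Let $x^b$ be the value of $J/d$ for the type $v_b(\omega)$. Both numbers can be computed from $Y$.

Part 3 consists of rounds $i=0,1,\dots$. At the start of a round put
\[
u=T-t,\qquad\up=p\wedge(1-p),\qquad s=\frac{px^1+(1-p)x^0}{p(1-p)} .
\]
Apart from $R$, a push by $x$ changes $(x^1,x^0)$ by $(-(1-p)x,\,px)$. The round begins with the push that moves this pair to $(s(1-p)^2,\,sp^2)$. It continues with a tracking with
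\[
\beta=\frac{4Np(1-p)s}u,\qquad f=2s\beta\xi,\qquad\bar r=\frac{\up^2u}8,\qquad\beta\bar\xi=\frac\up2 .
\]

\begin{lemma}\label{lem:last}
The tolerances in round $i$ can be chosen at most $2^{-i}$, as functions of the state at its start, so that the following hold.
\begin{enumerate}
\item[(a)] At the start of round $i$, $x^0>0$, $x^1>0$ and $s\le(2-2^{-i})\kappa u$.
\item[(b)] During the round, $x^0$ and $x^1$ stay above half of the initial value of $\min(x^0,x^1,s\up^2/8)$.
\item[(c)] During the round, $x^b\le u+\max(x^b_{\rm start},3\kappa u)$. At its end, $x^b\le4\kappa u$.
\item[(d)] If at least $N-1$ traders use $\theta^*$, and the last one uses $\theta^*$ or a locally integrable rate, then the rounds do not accumulate before $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the start of round $0$ we have $u\ge\delta/2$. Lemma \ref{lem:J} gives $x^b>0$ and $s\le8\varrho\le\kappa u$.

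Assume (a) for round $i$. We first set the tolerances to zero in the formulas and ignore $R$. The opening push moves $(x^1,x^0)$ along a segment, on which (b) and (c) hold. In the tracking, write $p'=p+\beta\xi$ for the current belief. Then $S=2s(p'-p)$ and $I/d=s(p'-p)^2+(\beta/N-s\beta^2)r$. Since $v=\mu_b$, \eqref{eq:track} gives
\[
x^1=s(1-p')^2-\Big(\frac\beta N-s\beta^2\Big)r,\qquad x^0=sp'^2-\Big(\frac\beta N-s\beta^2\Big)r .
\]
We have $Ns\beta\le N^2s^2/u\le4\kappa^2N^2\delta\le\frac14$. Therefore
\[
\frac{3p(1-p)s}u\le\frac\beta N-s\beta^2\le\frac su .
\]
It follows that $s\up^2/8\le x^b\le s$. As $p'(1-p')\le\frac32p(1-p)$, the next value of $s$ is at most $s(1-2r/u)$.

Now include $R$. It raises $x^1$ at rate $\gamma d(1-p')^2/2$ and $x^0$ at rate $\gamma dp'^2/2$. The ratios $p'/p$ and $(1-p')/(1-p)$ stay in $[\frac12,\frac32]$. So $R$ raises the next value of $s$ by at most $3\gamma dr\le\kappa r$. With $\kappa_i=(2-2^{-i})\kappa$, that value is at most
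\[
\kappa_i(u-2r)+\kappa r\le\kappa_i(u-r).
\]
The errors in $x^0$, $x^1$ and in the elapsed time tend to zero with the tolerances, uniformly over the round, by Lemma \ref{lem:track}. Since $\kappa_{i+1}>\kappa_i$, small enough tolerances give (b), (c), and (a) for round $i+1$.

For (d), note that $\beta/(p'(1-p'))$ and $\alpha^b$ are bounded by a constant, because $s\le2\kappa u$. Thus $\log(p'/(1-p'))$ is a stochastic integral against $Z$ with bounded integrand, plus a process of finite variation on every $[0,t]$, $t<T$. If the rounds accumulated before $T$, the belief would converge to a point of $(0,1)$. But then $\up$ and $\bar r$ would be bounded below, and each round either lasts at least $\bar r$ or moves the belief by $\up/2$. This is a contradiction.
\end{proof}

\noindent\textbf{The punishment.} Suppose that the trigger occurs at time $\zeta<T$. Lemmas \ref{lem:J} and \ref{lem:last}(b), with \eqref{eq:gap}, provide a lower bound $\underline J>0$ for $J_\zeta$ that can be computed from $Y$. Let $\Lambda(u)=\Lambda_0u^{-1/4}$, where $\Lambda_0>0$ is fixed by $\frac12\int_0^T\Lambda(u)\,du=\underline J$. For $t=\zeta+u>\zeta$, set
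\[
P_t=\Lambda(u)(Y_t-Y_\zeta),\qquad\theta^*_t=\frac v{N-1}\Big(\frac1\Lambda\Big)'(u).
\]
This completes the definition of $H$ and $\theta^*$. On paths not covered above we set both to zero.

\subsection{Problem of the market maker}\label{ss.mm}
Suppose that all traders use $\theta^*$. In a trade stage $dp=\beta(dZ+\alpha^bdt)$, with a drift that is Lipschitz on the range of $p$. In an attempt the rates are constant. So $Y$ is constructed stage by stage as a strong solution.

\emph{Beliefs.} We claim that given $\cF^Y_t$, the law of $\tv$ is the mixture, with weights $1-p$ and $p$, of $\nu$ conditioned on the two current classes. A push carries no information, because all remaining types trade at the same rate. In a trade stage, the law of $Y$ depends on the type only through $b$. By It\^o's formula,
\[
d\log\frac p{1-p}=(\alpha^1-\alpha^0)\,dY-\frac12\big((\alpha^1)^2-(\alpha^0)^2\big)dt .
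\]
The right side is the differential of Girsanov's log-likelihood ratio, so Bayes' rule preserves the claim. At accumulation times it is preserved by martingale convergence.

In stage $l$ of a talk, $p$ is thus a bounded $\cF^Y$-martingale with quadratic variation $\beta_l^2dt$. Its expected duration is at most $\beta_l^{-2}$, so it reaches its time limit with probability at most $2^{-l}$. Hence the conditional probability $p$ converges to $0$ or $1$, and the announced answer is a.s. correct. In particular the alarm is never raised. At the end of Part 2 the conditional law is uniform on $\{v_0(\omega),v_1(\omega)\}$. This proves the claim, and (E1), up to the trigger.

\emph{The trigger does not occur.} In an attempt, $d\hat e-\rho\,dt=dZ$. So attempt $i$ fails with conditional probability at most $w_i^2$, and every push ends.

In a tracking, $\xi$ is a stochastic integral against $Z$ plus a bounded drift, and it is continuous up to any accumulation time. So $y$ can move by $\eps4^{-l}$ in only finitely many trade stages, and each level has finitely many cycles. At level $l$ we have $|y|\le2\eps4^{-l}$ in the trade stages. The expected supremum of $|\Delta E|$ over that level is therefore at most $C4^{-l}$, where $C$ depends on the data of the routine. By Markov's inequality, level $l$ is completed with probability at most $C2^{-l}/\eps$. Hence every tracking ends.

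\emph{Gains.} By Lemma \ref{lem:last}(c) and (d), $J_t\to0$ as $t\uparrow T$. By \eqref{eq:W}, each trader earns
\[
W^i=c(\tv)+R_T-\int_0^T(\tv-P_s)\,dZ_s .
\]
Thus $\CE(W^i)=c(\tv)$. For $\gamma>0$ this uses that $\tv-P$ is bounded. By \eqref{eq:value} the value is $\Pi$.

We have $\sup_tJ_t=O(d)$ and $\E\int_0^T(\tv-P_s)^2ds<\infty$, so $\E\sup_t|W^i_t|<\infty$. Finally $|\theta^*|$ is bounded by an $\cF^Y$-adapted process, namely $|\alpha^0|+|\alpha^1|$ or $|\rho|$. Its integral over $[0,t]$ is finite for $t<T$. Indeed, only finitely many routines lie outside Part 2, and those in Part 2 contribute at most their tolerances. This proves (E3).

\subsection{Informed traders' problem}\label{ss.it}
Let $N-1$ traders use $\theta^*$. Let the last one use a locally integrable rate $\theta$, and put $X=\int\theta\,ds$.

\emph{The order flow is well defined.} As before, $Y$ is uniquely determined stage by stage. We must check that the orders of the other traders have finite variation up to the trigger, or up to any $t<T$ if there is no trigger. For trade stages this follows from Lemmas \ref{lem:talk} and \ref{lem:last}(d).

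In an attempt without alarm we have $\Delta\hat e=\Delta Z+\Delta X$. Hence
\[
\int|\rho|\,ds\le w_i+\sup|\Delta Z|+\int|\theta|\,ds
\]
over that attempt. The sum of the $w_i$ over all attempts of the protocol is bounded by a constant. The conditional mean of $\sup|\Delta Z|$ is at most $2w_i^2$. So the right sides are a.s. summable.

In a check with alarm, $\int|\rho|\,ds\le|x|+\eps$ as in any push. In each attempt,
\[
(N-1)\int\frac{ds}{\bar t-s}\le\int|\rho|\,ds+w_i+\sup|\Delta Z|+\int|\theta|\,ds .
\]
So the alarm orders also have finite total variation. The left side diverges at $\bar t$, so every attempt fails. A false announcement therefore leads to the trigger during its check.

After the trigger the other traders use a given integrable rate. This proves the last sentence of Theorem \ref{thm:main}. It also shows that Lemmas \ref{lem:J} and \ref{lem:last} apply to the true type. Thus $J>0$ before the trigger, and $J_\zeta\ge\underline J$.

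\emph{Gains after the trigger.} Consider a deviation, and measure $X$, $Z$ and the time $u$ from $\zeta$. Put $x=X+Z$. The other traders have bought $v/\Lambda(u)$ in total, so $P=v+\Lambda x$. By It\^o's formula and $\Lambda'<0$, the gain on $[u_0,u]$ is
\[
-\int_{u_0}^u\Lambda x\,dX\le\frac12\Lambda(u_0)x_{u_0}^2+\frac12\int_{u_0}^u\Lambda\,ds-\int_{u_0}^u(v-P)\,dZ .
\]
The first term tends to $0$ as $u_0\downarrow0$. Indeed $\Lambda Z\to0$, and the gain integral converges absolutely, so $\int_0\Lambda|X|\,|dX|<\infty$. Since $\Lambda$ decreases, $\Lambda(u_0)X_{u_0}^2\le2\int_0^{u_0}\Lambda|X|\,|dX|\to0$. In the original time variable we conclude that
\[
W\le W_\zeta+\underline J-\int_\zeta^T(\tv-P_s)\,dZ_s .
\]

\emph{Optimality.} Put $\zeta=T$ if there is no trigger. In all cases, \eqref{eq:W} now gives
\[
W\le c(\tv)+R_\zeta-\int_0^T(\tv-P_s)\,dZ_s .
\]
Given $\tv$, the stochastic integral is a square integrable martingale, by the definition of a deviation. For $\gamma=0$ this gives $\CE(W)\le c(\tv)$. For $\gamma>0$, Jensen's inequality conditionally on the information at time $\zeta$ gives
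\[
\E[e^{-\gamma W}|\tv]\ge e^{-\gamma c(\tv)}\,\E\Big[\exp\Big(\gamma\int_0^\zeta(\tv-P_s)\,dZ_s-\frac{\gamma^2}2\int_0^\zeta(\tv-P_s)^2ds\Big)\Big|\,\tv\Big].
\]
The last expectation equals $1$, because $\tv-P$ is bounded before $\zeta$. So $\CE(W)\le c(\tv)$ here too. This proves (E2) and completes the proof of Theorem \ref{thm:main}.\qed

\section{Construction of the Fixed Point}\label{s.construct}

Throughout this section $B=\max|V|$.

\subsection{Proof of Lemma \ref{lem:fp}}
We follow the Schauder argument of \cite{be}. Since $h\le1/M$, the variable $\chi$ has a density that is positive a.e. on a compact interval and zero outside it. Let $\mathcal K$ be the set of convex $B$-Lipschitz functions on this interval that vanish at $0$. It is convex, and compact for the uniform norm.

For $\phi\in\mathcal K$, let $F_\phi$ be the distribution function of $\chi$ under $\Q^\phi$. It is continuous and strictly increasing on the interval, and it depends continuously on $\phi$. The quantile function $F_V^{-1}$ is a nondecreasing step function bounded by $B$. By dominated convergence,
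\[
\phi\longmapsto\int_0^{\,\cdot}F_V^{-1}(F_\phi(x))\,dx
\]
is a continuous map from $\mathcal K$ to itself. A fixed point satisfies $\phi'=F_V^{-1}\circ F_\phi$ a.e., which is the transport constraint. We extend it affinely to $\R$ with its extreme slopes.\qed

\subsection{Proof of Proposition \ref{prop:tree}}
Let $\phi$ be the fixed point and $\Q=\Q^\phi$. The functions $\Gamma_j$ are convex and $B$-Lipschitz. Under $\Q$ the walk is a Markov chain, and $\Gamma_j'(\chi_j)=\E^\Q[\phi'(\chi)|\chi_0,\dots,\chi_j]$.

\emph{Step 1: the signs.} We use the following consequence of Lyapunov's convexity theorem \cite{dww}. Given an integrable function on an atomless probability space and finitely many weights with sum one, there is a partition with those probabilities such that the function has its overall mean on each nonnull piece.

The variable $V$ takes $M$ distinct values, one for each value of $K$. On each event $\{K=\text{const}\}$, apply the theorem to the label and the function $(v_0+v_1)/2$. As weights take the $\Q$-probabilities of the $2^n$ sign sequences of the walk, given that $\phi'(\chi)$ equals the corresponding value of $V$. This defines $\sigma_1,\dots,\sigma_n$ as functions of the label.

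The vector $(\sigma_1,\dots,\sigma_n,V)$ has the $\Q$-law of the signs together with $\phi'(\chi)$, and $\E[\tv|\sigma_1,\dots,\sigma_n,V]=V$. Identifying the two sequences of signs, we obtain
\begin{gather*}
m_j=\Gamma_j'(\chi_j),\qquad\lambda_j=\frac{\Gamma_{j+1}'(\chi_j+h)-\Gamma_{j+1}'(\chi_j-h)}{2h},\\
2q_j-1=\tanh\frac{a\big(\Gamma_{j+1}(\chi_j+h)-\Gamma_{j+1}(\chi_j-h)\big)}2 .
\end{gather*}
In particular $|m_j|\le B$, $|2q_j-1|\le aBh$ and $\lambda_j\ge0$.

\emph{Step 2: the curvature.} Let $\Omega$ be the largest mass that the measure $\phi''$ gives to a closed interval of length $2/M$. Differentiate \eqref{eq:fb} twice. Then $\Gamma_j''$ is $a$ times a variance of $\phi'$, plus a weighted mean of $\phi''$. The law of $\chi-\chi_j$ is a mixture of uniform laws on intervals of length $2/M$, and $e^{a\phi}$ varies on each by a factor of at most $e^{2aB/M}$. Hence
\[
0\le\Gamma_j''\le aB^2+e^{2aB/M}M\Omega/2 .
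\]
In case (i), $\Omega\le2B$, and (a) holds with $\ell=MB$.

In case (ii), let $B_0=\max\{|v|:v\in\operatorname{supp}\nu\}\ge B$, and suppose that $aB_0\le1$. Then $e^{a\phi(x)}\le e^{|x|}$, and $\Gamma_0(0)\ge0$ by Jensen's inequality. Tilting the walk by $e^{\pm\chi_n}$ gives a binomial law whose parameter is bounded away from $0$ and $1$. The normalizing constant is at most $e^{T/2}$. Hence $e^{|x|}\P(\chi_n=x)\le Ch$, with $C$ depending only on $T$. At most $2/(Mh)$ values of $\chi_n$ lie within $1/M$ of a given point. So the density of $\chi$ under $\Q$ is at most a constant $C_1$ depending only on $T$.

On an interval of length $2/M$, the function $\phi'=F_V^{-1}\circ F_\phi$ therefore jumps at most $2C_1+1$ times. Each jump is at most $1/(M\underline\nu)$, where $\underline\nu$ is the lower bound for the density of $\nu$. Thus $M\Omega\le(2C_1+1)/\underline\nu$. We may take
\[
\ell=B_0+e\,(C_1+\tfrac12)/\underline\nu,\qquad a_0\le\min\{1/B_0,\,1/(T\ell)\}.
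\]
This proves (a). Both $V$ and $m_n$ lie between the extreme values of $\phi'$ on $[\chi_n-1/M,\chi_n+1/M]$. Also $|\tv-V|\le1/(M\underline\nu)$. This proves (b).

\emph{Step 3: the value.} Expectations involving the walk are now taken under $\Q$, and $\E_j$ is conditional on the first $j$ steps. By (a), $2q_j-1=am_jh+O(h^2)$. Therefore
\begin{align*}
\E_j[m_{j+1}\chi_{j+1}]-m_j\chi_j&=(\lambda_j+am_j^2)h^2+O(h^3),\\
\E_j[\Gamma_{j+1}(\chi_{j+1})]-\Gamma_j(\chi_j)&=\tfrac a2m_j^2h^2+O(h^3),\\
\E_j[(m_{j+1}-m_j)^2]&=\lambda_j^2h^2+O(h^3).
\end{align*}
For $a>0$, the left side of the second line is $1/a$ times the entropy of a coin with bias $q_j$ relative to a fair coin. For $a=0$ it is zero. Since $(m_j)$ is a martingale,
\[
\sum_{j<n}t_{j+1}\E(m_{j+1}-m_j)^2=t_n\E m_n^2-\sum_{j<n}h^2\E m_j^2 .
\]
Summing over $j$, we find
\[
\cS=\E[m_n\chi_n-\Gamma_n(\chi_n)]+\Gamma_0(0)-\frac{at_n}2\E m_n^2+O(h).
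\]
We have $\E\Gamma_n(\chi_n)\le\E\phi(\chi)$, because relative entropy is nonnegative. We also have $\E[m_n\chi_n]\ge\E[\phi'(\chi)\chi]-\E|\tv|/M$. The transport constraint gives $\E[\phi'(\chi)\chi-\phi(\chi)]=\E\phi^c(V)$. Hence
\[
\cS\ge\E\phi^c(V)+\Gamma_0(0)-\frac{aT}2\E[\tv^2]-\frac{\E|\tv|}M-O(h).
\]

By convexity, dropping $U$ can only decrease $\Gamma_0(0)$. The central limit theorem then gives
\[
\Gamma_0(0)\ge a^{-1}\log\E e^{a\phi(Z_{T-\delta})}-o(1)\qquad(n\to\infty).
\]
The error is uniform over $B$-Lipschitz functions $\phi$ vanishing at $0$. Indeed this family is compact for locally uniform convergence, and the walk has uniformly subgaussian tails.

Let $\chi'$ be any competitor in \eqref{eq:V}, with relative entropy $\mathcal H$. Then $\chi''=\sqrt{1-\delta/T}\,\chi'$ has entropy $\mathcal H$ relative to $\mathcal N(0,T-\delta)$. Gibbs' inequality and then Young's inequality give
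\[
\E\phi^c(V)+\frac1a\log\E e^{a\phi(Z_{T-\delta})}\ge\E[\phi^c(V)+\phi(\chi'')]-\frac{\mathcal H}a\ge\E[V\chi'']-\frac{\mathcal H}a ,
\]
without the entropy term when $a=0$. Finally $\chi'\in L^2$, and $V\to\tv$ in $L^2$ as $M\to\infty$. Letting $n\to\infty$, then $M\to\infty$, then $\delta\to0$, and taking the supremum over $\chi'$ proves (c).\qed

\end{document}
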